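\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\cdisc}{cdisc}
\DeclareMathOperator{\Vdisc}{Vdisc}

\title{A short proof of the Koml\'os conjecture for complex discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillen and Kobzar proved that vectors $a_1,\dots,a_n$ of Euclidean length at most one always admit complex coefficients $z_1,\dots,z_n$ of modulus one such that
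\[
\|z_1a_1+\dots+z_na_n\|_\infty
\]
is bounded by an absolute constant. We give a short proof. We minimize one explicit function over a compact set, and the second derivative test shows that every coordinate of the minimizer has modulus one. There is no induction, auxiliary probability distribution or discretization. We obtain the constant $28\sqrt2$ for both real and complex vectors, in place of $46\sqrt2$ and $92\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

A vector balancing problem asks for coefficients of prescribed size that make a linear combination of given vectors small. Arrange the vectors as the columns of an $m\times n$ matrix, and call it a (real or complex) \emph{Koml\'os matrix} if no column has Euclidean length above one. The Koml\'os conjecture is the assertion that
\[
\operatorname{disc}(A):=\min_{\varepsilon\in\{\pm1\}^n}\|A\varepsilon\|_\infty
\]
is bounded over all real Koml\'os matrices. Banaszczyk's bound $O(\sqrt{\log n})$ \cite{Ban98} stood until Bansal and Jiang reached $\tilde O(\log^{1/4}n)$ \cite{BJ}. Guo, Fang and Lu proved the conjecture in September 2026 \cite{GFLa}.

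One can relax the problem by enlarging the set of coefficients. Nikolov obtained a constant bound when signs are replaced by unit vectors of unrestricted dimension \cite{Nik}. Unit vectors in the plane give the \emph{rank-2 vector discrepancy} \cite{CGRT} of a real matrix $A$, and unit complex numbers give the \emph{complex discrepancy} of a complex matrix $C$:
\[
\Vdisc_2(A):=\min_{u_1,\dots,u_n\in\mathbb S^1}\max_{i}\Big|\sum_{j}A_{ij}u_j\Big|,
\qquad
\cdisc(C):=\min_{z\in\T^n}\|Cz\|_\infty .
\]
Identifying $\R^2$ with $\C$ shows that the two agree on real matrices.

The main theorem of Guillen and Kobzar \cite[Theorem 1.3]{GK} is that $\Vdisc_2(A)\le46\sqrt2$ for real Koml\'os matrices. They deduce $\cdisc(C)\le92\sqrt2$ for complex ones \cite[Corollary 1.5]{GK}. The purpose of this paper is a simpler proof of both bounds.

\begin{theorem}\label{thm:main}
Every complex Koml\'os matrix $C$ satisfies
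\[
\cdisc(C)\le 28\sqrt2 .
\]
In particular, every real Koml\'os matrix $A$ satisfies $\Vdisc_2(A)\le28\sqrt2$.
\end{theorem}

\begin{remark}
As in \cite{GK}, a bound on the Gaussian discrepancy of \cite{CGRT} follows. Let $u_1,\dots,u_n$ attain $\Vdisc_2(A)$, and let $w$ be a standard Gaussian vector in $\R^2$. The jointly Gaussian variables $G_j:=u_j\cdot w$ have unit variance, and $\mathbb E\|AG\|_\infty\le \Vdisc_2(A)\,\mathbb E|w|\le56$.
\end{remark}

\subsection{Notation}
We write $\T^n$ for the set of vectors in $\C^n$ whose entries all have modulus one, and $a_+:=\max\{a,0\}$. For $\V\subseteq\{1,\dots,n\}$, the space $\C^\V$ consists of the vectors that vanish outside $\V$. Dimensions are always taken over $\R$, so $\dim\C^\V=2|\V|$. The imaginary unit is written $\sqrt{-1}$.

\subsection{Previous work}
Our argument simplifies that of \cite{GK} and keeps its strategy. From that paper we take the use of a minimum principle, the weighted column sums that limit the number of constraints, the idea of spending one of the two real dimensions of each variable to hold these sums stationary, and the trace argument. Correcting a row by its remaining energy, and controlling dangerous rows column by column, are ideas of Bansal and Jiang \cite{BJ}. Holding a few large rows fixed goes back to Beck and Fiala \cite{BF}. Related trace arguments appear in \cite{BDG}, and reciprocal barriers are familiar from \cite{BSS}. Our contribution is the pair of formulas \eqref{eq:f} and \eqref{eq:J}, which make most of the apparatus of \cite{GK} unnecessary.

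Any proof of the Koml\'os conjecture itself also bounds $\Vdisc_2$. The simplest one we know is due to Karingula and Lovett \cite{KL}, with constant $36$; see also the exposition of Hollom \cite{Hol} and a different simplification of \cite{GFLa} by Bandeira \cite{Band}. Karingula and Lovett construct a density on a cube that is nearly invariant under translations, and discretize it. They then induct on the number of vectors. Each step lifts the distribution to one more dimension, shows that near invariance survives, and pulls a convex combination back down. The proof below replaces these stages by a second derivative test at a single point.

The polynomial-time algorithms for signs \cite{GFLb,Li,Bansal} are closer in spirit to our proof. They also use energy-corrected barriers, but must track the top eigenvalue of a matrix along a walk. All of these works produce signs, which we do not, and several have smaller constants. The gain here is in the simplicity of the proof for complex discrepancy.

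\subsection{Open problems}
Complex coefficients are needed at only one step of our proof, the dimension count \eqref{eq:dim}. Is there an equally elementary potential whose minimizers are real sign vectors? We also do not know the best constant in Theorem \ref{thm:main}. The identity matrix shows that it is at least $1$.

\medskip
Section \ref{sec:overview} defines the potential and explains its form. Section \ref{sec:proof} contains the whole proof, which uses no result from the papers above.

\section{Context and overview of the proof}\label{sec:overview}

\subsection{State variables}
It will suffice to bound real parts from above. Fix a complex Koml\'os matrix $B=(b_{ij})$ with $n$ columns and a number $K>14$, and set
\[
\ell_i(x):=\Re\sum_j b_{ij}x_j,
\qquad
P:=\{x\in\C^n:\ \|x\|_\infty\le1,\ \ \ell_i(x)\le K\text{ for all }i\}.
\]
The set $P$ is compact and contains $0$. We want to show that it meets $\T^n$. Define continuous nonnegative functions on $P$ by
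\begin{equation}\label{eq:f}
y_j:=1-|x_j|^2,\qquad
r_i:=K-\ell_i,\qquad
g_i:=\Big(2\sum_j|b_{ij}|^2y_j\Big)^{1/2},\qquad
f_i:=\max\Big\{r_i-g_i,\ \frac67\,r_i\Big\}.
\end{equation}
Column $j$ is \emph{active} if $y_j>0$. Row $i$ has slack $r_i$, and it reserves the amount $g_i$ for the future motion of the active columns, up to a cap of one seventh of the slack. What remains is $f_i$.

\subsection{The potential}
Put $\delta:=1/144$. The \emph{load} of column $j$ and the \emph{potential} are
\begin{equation}\label{eq:J}
L_j:=\sum_{i:\,b_{ij}\ne0}\frac{|b_{ij}|^2}{f_i^2},
\qquad\qquad
\J:=\sum_{j:\,y_j>0}\frac{y_j}{(\delta-L_j)_+}.
\end{equation}
Both take values in $[0,\infty]$, with $c/0=\infty$ for $c>0$. Thus $\J$ is finite exactly when every active column has load below $\delta$.

Suppose that a minimizer of $\J$ has $s\ge1$ active columns. The load bound implies that at most $s/2$ rows have reached the cap, and we hold those rows fixed. We spend $s$ more dimensions on making the loads stationary. At least $s/2$ of the $2s$ dimensions remain. Among them, the concavity of the reserves $g_i$ yields a direction of negative curvature, which is impossible at a minimum.

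Three features of the formulas keep the argument short. The cap makes $\J(0)$ finite however long the rows are. The square root in $g_i$ gives the needed curvature estimate without any bound on individual entries. Finally, $f_i$ is a function of $x$ alone, whereas the row barriers of \cite{GK} also depend on a chosen set of active columns. We therefore need none of the admissibility conditions, monotonicity and contraction lemmas, tie-breaking rule or dimension-dependent parameters used there.

\section{Proof of the Koml\'os conjecture for complex discrepancy}\label{sec:proof}

Lemma \ref{lem:row} bounds the curvature of one row, and Lemma \ref{lem:trace} selects a direction. They combine to give the minimum principle, Theorem \ref{thm:min}. Primes denote derivatives at $t=0$ along a line $x+tv$, $t\in\R$.

\begin{lemma}[Curvature of a row]\label{lem:row}
Suppose that $x+tv\in P$ for small $|t|$ and that $r_i(x)>7g_i(x)>0$. Then
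\[
(f_i^{-2})''\le 12f_i^{-4}\Big(\ell_i(v)^2-2\sum_j|b_{ij}|^2|v_j|^2\Big).
\]
\end{lemma}

\begin{proof}
Drop the index $i$ and write $N:=\sum_j|b_{ij}|^2|v_j|^2$. Near $x$ we have $f=r-g>6g>0$. Since $(g^2)''=-4N$, we get $gf''=-gg''=2N+(g')^2$. Hence
\[
ff''\ge12N+6(g')^2,\qquad\text{while}\qquad
3(f')^2=3\big(\ell(v)+g'\big)^2\le6\ell(v)^2+6(g')^2 .
\]
Substitute these into $(f^{-2})''=2f^{-4}\big(3(f')^2-ff''\big)$.
\end{proof}

\begin{lemma}[Choice of direction]\label{lem:trace}
Let $|\V|=s\ge1$, let $h_i\ge0$, and let $m_j>\sum_ih_i|b_{ij}|^2$ for $j\in\V$. Every real subspace $Y\subseteq\C^\V$ with $\dim Y\ge s/2$ contains a vector $v$ such that
\[
\sum_ih_i\,\ell_i(v)^2<2\sum_{j\in\V}m_j|v_j|^2 .
\]
\end{lemma}

\begin{proof}
Give $\C^\V$ the Euclidean norm $(\sum_jm_j|v_j|^2)^{1/2}$. The functional $\ell_i$ then has squared norm $\sum_{j\in\V}|b_{ij}|^2/m_j$. If $v^1,\dots,v^k$ is an orthonormal basis of $Y$, Bessel's inequality gives
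\[
\sum_{a=1}^k\sum_ih_i\,\ell_i(v^a)^2\le\sum_{j\in\V}\frac{\sum_ih_i|b_{ij}|^2}{m_j}<s\le2k .
\]
So one of the basis vectors has the required property.
\end{proof}

\begin{theorem}[Minimum principle]\label{thm:min}
The function $\J$ attains its minimum on $P$, and every minimizer lies in $\T^n$.
\end{theorem}

\begin{proof}
The $j$-th term of $\J$ is a continuous $[0,\infty]$-valued function on the relatively open set $\{y_j>0\}$ and is zero elsewhere. So $\J$ is lower semicontinuous and attains its minimum. The minimum is finite, because $f_i(0)\ge6K/7>12$ gives $L_j(0)<\delta$ for all $j$.

Let $x$ be a minimizer, let $\V$ be its set of active columns, and suppose that $s:=|\V|\ge1$. Functions written without an argument are evaluated at $x$. We have $L_j<\delta$ for $j\in\V$, and we will move only in directions $v\in\C^\V$.

A row with $g_i=0$ vanishes on $\V$. It is unaffected by such a move and enters no active load, so we ignore it. Every other row enters a finite load, so it has $f_i>0$ and hence $r_i>0$. Therefore, for small $|t|$, the point $x+tv$ lies in $P$ and has active set $\V$.

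\smallskip
\textbf{Few rows are heavy.} Call a remaining row \emph{heavy} if $r_i\le7g_i$, and \emph{light} otherwise. A heavy row has $f_i=\frac67r_i\le6g_i$. The number of heavy rows is thus at most
\[
36\sum_{i\text{ heavy}}\frac{g_i^2}{f_i^2}\le72\sum_{j\in\V}y_jL_j\le72\,\delta s=\frac s2 .
\]

\textbf{A subspace of directions.} For $v\in\C^\V$ and $j\in\V$, put
\[
\Lambda_j(t):=\sum_{i\text{ heavy}}\frac{|b_{ij}|^2}{f_i(x)^2}+\sum_{i\text{ light}}\frac{|b_{ij}|^2}{f_i(x+tv)^2}.
\]
For a light row, $f_i=r_i-g_i$ is a smooth function of the active coordinates near $x$. So $\Lambda_j$ is smooth near $0$, with $\Lambda_j(0)=L_j$, and $\Lambda_j'(0)$ is real-linear in $v$. Let $Y$ be the space of $v\in\C^\V$ with $\ell_i(v)=0$ for all heavy $i$ and $\Lambda_j'(0)=0$ for all $j\in\V$. Then
\begin{equation}\label{eq:dim}
\dim Y\ge2s-\frac s2-s=\frac s2 .
\end{equation}

\textbf{The second derivative test.} Let $v\in Y$ and let $|t|$ be small. A heavy row satisfies $f_i(x+tv)\ge\frac67r_i(x+tv)=f_i(x)$, so $L_j(x+tv)\le\Lambda_j(t)<\delta$ for $j\in\V$. Consequently
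\[
\varphi(t):=\sum_{j\in\V}\frac{y_j(x+tv)}{\delta-\Lambda_j(t)}\ \ge\ \J(x+tv)\ \ge\ \J(x)=\varphi(0),
\]
and $\varphi''(0)\ge0$. Now define the following numbers, which do not depend on $v$:
\[
w_j:=\frac1{\delta-L_j}>0,\qquad
h_i:=\frac{12}{f_i^4}\sum_{j\in\V}y_jw_j^2|b_{ij}|^2,\qquad
m_j:=w_j+\sum_{i\text{ light}}h_i|b_{ij}|^2 .
\]
Here $j\in\V$ and $i$ is light; set $h_i:=0$ for all other rows. Using first $\Lambda_j'(0)=0$ and then Lemma \ref{lem:row}, we find for every $v\in Y$ that
\[
0\le\varphi''(0)=\sum_{j\in\V}\Big(y_jw_j^2\sum_{i\text{ light}}|b_{ij}|^2(f_i^{-2})''-2w_j|v_j|^2\Big)
\le\sum_ih_i\,\ell_i(v)^2-2\sum_{j\in\V}m_j|v_j|^2 .
\]
By \eqref{eq:dim}, this contradicts Lemma \ref{lem:trace}. Hence $\V$ is empty, that is, $x\in\T^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be obtained by stacking the four matrices $\pm\frac12C$ and $\pm\frac12\sqrt{-1}\,C$. Its columns have the same lengths as those of $C$, so it is a Koml\'os matrix. Theorem \ref{thm:min} provides a point $z\in P\cap\T^n$. The real and imaginary parts of every entry of $Cz$ then lie in $[-2K,2K]$, so $\cdisc(C)\le2\sqrt2\,K$. This holds for every $K>14$, which proves the theorem.
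\end{proof}

\end{document}
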